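\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\K}{\mathcal K}
\newcommand{\Oo}{\mathcal O}
\newcommand{\W}{\mathcal W}
\newcommand{\Ll}{\mathcal L}
\newcommand{\R}{\mathbb R}
\newcommand{\qed}{\hfill$\square$\medskip}
\begin{document}

\title{On the higher Hamiltonian and symplectic structures of arbitrary pencils of weakly nonlocal Poisson brackets of Hydrodynamic Type.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Maltsev proved that the higher Hamiltonian and symplectic operators of a compatible pair of weakly nonlocal brackets of Hydrodynamic Type are weakly nonlocal if the first metric and the quadratic form $Q_\lambda$ of the nonlocal tail are both non-degenerate. We show that, for analytic coefficients and near a generic point, the symplectic operators need neither assumption: it is enough that the first operator be invertible. For the Hamiltonian and recursion operators the assumption on the metric can also be dropped, and $Q_\lambda$ may be degenerate provided it has no kernel vector linear in $\lambda$. No weaker condition on $Q_\lambda$ suffices. For a non-degenerate first metric we give a necessary and sufficient tensorial condition.
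\end{abstract}

\centerline{\bf Introduction}
\medskip

The subject of this paper is a pair of operators
\begin{equation}\label{pair}
J_{(i)}=\Ll_{(i)}+WQ_{(i)}D^{-1}W^T,\qquad
\Ll_{(i)}^{\nu\mu}=g^{\nu\mu}_{(i)}(U)D+b^{\nu\mu}_{(i)\eta}(U)U^\eta_X ,
\end{equation}
$i=0,1$, such that $J_\lambda=J_{(0)}+\lambda J_{(1)}$ is a Poisson operator for every $\lambda$. Here $D=d/dX$, and $U$ ranges over a connected domain $M\subset\R^N$. The columns $W_k=w_k(U)U_X$, $k=1,\dots,d$, of $W$ are linearly independent over $\R$, and $Q_{(0)},Q_{(1)}$ are constant symmetric matrices. We assume $\ker Q_{(0)}\cap\ker Q_{(1)}=0$, so the span $\W$ of the $W_k$ is exactly the space generated by the tail flows of the two brackets. The pencils $g_\lambda,\Ll_\lambda,Q_\lambda$ are formed like $J_\lambda$.

Local brackets of this type are due to Dubrovin and Novikov \cite{DN}, and nonlocal ones to Mokhov and Ferapontov \cite{MF,F}. We shall use the following description.

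\medskip
{\bf Theorem} (Ferapontov \cite{F}). {\it Let $\det g\ne0$, let the flows $V_i=v_i(U)U_X$ be linearly independent, and let $q_i$ be non-zero constants. The operator $gD+b_\eta U^\eta_X+\sum q_iV_iD^{-1}V_i^T$ is Poisson if and only if $g$ is a metric, $b^{\nu\mu}_\eta=-g^{\nu\tau}\Gamma^\mu_{\tau\eta}$ for its Levi-Civita connection $\nabla$, the $v_i$ are self-adjoint and commute, and the Codazzi and Gauss equations hold:
$$
d_\nabla v_i=0,\qquad {\rm Riem}^{\nu\mu}_{\eta\zeta}=\sum_i q_i\,(v^\nu_{i\eta}v^\mu_{i\zeta}-v^\mu_{i\eta}v^\nu_{i\zeta}).
$$}

Here $d_\nabla v(\xi,\eta)=(\nabla_\xi v)\eta-(\nabla_\eta v)\xi$. These conditions make the Gauss--Weingarten system
\begin{equation}\label{GW}
(\nabla_\xi\psi)(\eta)=-\sum_i q_ia_i\langle v_i\xi,\eta\rangle,\qquad da_i(\xi)=\psi(v_i\xi)
\end{equation}
for a 1-form $\psi$ and functions $a_i$ completely integrable.

If $J_{(0)}$ is invertible, the pair defines the operators
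$$
\Omega_{(0)}=J_{(0)}^{-1},\quad R=J_{(1)}\Omega_{(0)},\quad J_{(n)}=R^nJ_{(0)},\quad \Omega_{(-n)}=\Omega_{(0)}R^n ,\qquad n\ge0 .
$$
An operator is {\it weakly nonlocal} if it is a differential operator plus finitely many terms $yD^{-1}\chi^T$ with local $y,\chi$. Enriquez, Orlov and Rubtsov \cite{EOR} found this form for the higher brackets of KdV. Maltsev and Novikov \cite{MN} found it for NLS, for the negative symplectic forms of both equations, and for the inverse of a Ferapontov operator with non-degenerate metric. They conjectured that it is a general phenomenon. For the pairs (\ref{pair}) the following is known.

\medskip
{\bf Theorem} (Maltsev \cite{M}). {\it Let $\det g_{(0)}\neq0$ and $\det Q_\lambda\not\equiv0$. Then all $R^n$, $J_{(n)}$ and $\Omega_{(-n)}$ are weakly nonlocal. The Casimirs, the momentum and the Hamiltonians of the tail flows of $J_\lambda$ expand in $\lambda$ into commuting functionals that generate local flows.}
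\medskip

The proof embeds $M$ in a pseudo-Euclidean space, so it cannot start without a metric. An example in \cite{M} shows that some condition on $Q_\lambda$ is needed too.

Sergyeyev \cite{S} later proved the conjecture of \cite{MN} for operators of any order under sufficient conditions. These presuppose that the recursion and symplectic operators are weakly nonlocal, and that the tail flows preserve the recursion operator. The Lenard--Magri scheme for rational operators was developed by De Sole and Kac \cite{DSK} and by Carpentier \cite{C}. Mokhov \cite{Mo} studied the pairs (\ref{pair}) with semisimple metrics. He uses the symmetry of every tail affinor with respect to both metrics, a property which fails in Maltsev's example. Degenerate metrics were studied in \cite{G,Sa} for local brackets and in \cite{GLR} for brackets with $g=0$. As far as we know, the weak nonlocality of the inverse operator has not been proved for a general degenerate metric, even for a single bracket.

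Our results are as follows. We assume only that $J_{(0)}$ is invertible, which is needed to define the higher operators at all. The metrics may be degenerate or zero.

1) All $\Omega_{(-n)}$ are weakly nonlocal, and their tails consist of differentials of functions on $M$ (Theorem 1).

2) The other conclusions of Maltsev's theorem hold under the condition
\begin{equation}\label{K}
Q_\lambda(k_0+\lambda k_1)\equiv0,\quad k_0,k_1\in\R^d\quad\Longrightarrow\quad k_0=k_1=0
\end{equation}
(Theorem 2). In Kronecker's classification this excludes only the singular blocks of size $3$.

3) For $\det g_{(0)}\ne0$, all $R^n$ and $J_{(n)}$ are weakly nonlocal if and only if two tensor identities hold (Theorem 3).

4) Condition (\ref{K}) is the weakest possible hypothesis on $Q_\lambda$ (Theorem 4).

The coefficients are taken real analytic. Theorems 1 and 2 hold near a {\it generic} point, that is, a point outside a countable union of proper analytic subsets of $M$. For $\det g_{(0)}\neq0$ the statements on weak nonlocality hold near every point, and for smooth coefficients as well (Section 3).

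In place of Riemannian geometry we use the fact that the operators (\ref{pair}) keep their form under changes of the variable $X$. This lets us insert an arbitrary function of $X$ into the Jacobi identity.

\section{On the symplectic operators of an arbitrary pencil.}

Let $\K_M$ be the field of rational functions of $U_X,U_{XX},\dots$ with coefficients analytic on $M$. For a point $z\in M$ let $\Oo$ be the ring of analytic germs at $z$, and let $\K\supset\K_M$ be the corresponding field with coefficients in $\Oo$. The constants of $\K$ are the real numbers. We fix a differential field $\hat\K\supset\K$ in which every inhomogeneous linear ordinary differential equation has a solution.

As in \cite{DSK}, operators are formal pseudo-differential operators, so no boundary conditions enter. We write $A_+$ for the differential part, $A^*$ for the adjoint, and $A\equiv B$ if $A-B$ is a differential operator. Thus $A$ is weakly nonlocal near $z$ if $A\equiv\sum y_iD^{-1}\chi_i^T$, a finite sum with columns $y_i,\chi_i$ over $\K$. Statements about series in $\lambda$ are meant coefficientwise. In particular
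$$
\Omega_\lambda=J_\lambda^{-1}=\sum_{n\ge0}(-\lambda)^n\Omega_{(-n)} .
$$

The derivative of the coefficients of $A$ along a variation $v$ of $U$ is $A'[v]$, and $\ell_Yv=Y'[v]$. A flow $Y$ {\it preserves} $J$ if $L_YJ=J'[Y]-\ell_YJ-J\ell_Y^*$ vanishes. The class of $f$ in $\K/D\K$ is $[f]$. For a 1-form $\theta$ with coefficients in $\Oo$ we have $[\theta\cdot U_X]=0$ if and only if $d\theta=0$.

From now on we discard the points $z$ over which the denominator of some coefficient of some $\Omega_{(-n)}$ vanishes identically.

\medskip
{\bf Theorem 1.} {\it Let $J_{(0)}$ be invertible. Near a generic point, for every $n\ge0$,
\begin{equation}\label{main}
\Omega_{(-n)}\equiv\sum_{\alpha,\beta}c^{\alpha\beta}\,dh_\alpha\,D^{-1}\,dh_\beta^T ,
\end{equation}
where the $h_\alpha(U)$ are finitely many analytic functions and $c^{\alpha\beta}$ is a constant symmetric matrix, both depending on $n$.}
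\medskip

The proof takes four lemmas. The first is a version of the standard argument for the independence of iterated integrals (cf.\ \cite{DDMS}). Choose a real subspace $F$ with $\K=F\oplus D\K$, and real bases $\{f_i\}$ of $F$ and $\{\kappa_j\}$ of $\K$.

\medskip
{\bf Lemma 1.} {\it The words $e=D^{-1}f_{i_1}D^{-1}\cdots f_{i_s}D^{-1}\kappa_j$, $s\ge0$, are linearly independent over $\K$ modulo differential operators.}
\medskip

Proof. Take a non-trivial relation $\sum p_ee\equiv0$ with the smallest maximal length $s$, and with the fewest words of that length. Make the coefficient of one longest word equal to $1$, and multiply by $D$ on the left. The new relation has fewer words of length $s$, so it is trivial. Hence the coefficients of the longest words are constants.

If $s=0$, this contradicts the independence of the $\kappa_j$. If $s>0$, the coefficient of a word $e$ of length $s-1$ in the new relation is $(p_e)_X+\sum_i p_{D^{-1}f_ie}\,f_i=0$. Since $F\cap D\K=0$, all the longest words have zero coefficients, a contradiction. \qed

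So a weakly nonlocal operator $A\equiv\sum y_iD^{-1}\chi_i^T$ has a well-defined {\it tail} $t(A)=\sum y_i\otimes\chi_i$, the tensor product being over $\R$. The tail is symmetric if $A^*=-A$.

Let $t(B)=\sum\tilde y_j\otimes\tilde\chi_j$. From $D^{-1}r_XD^{-1}=rD^{-1}-D^{-1}r$ and Lemma 1 we get
\begin{equation}\label{crit}
AB\ \text{is weakly nonlocal}\iff\sum_{i,j}y_i\otimes[\chi_i\cdot\tilde y_j]\otimes\tilde\chi_j=0 .
\end{equation}
If $\chi_i\cdot\tilde y_j=(r_{ij})_X$ for all $i,j$, then, as in \cite{EOR,S},
\begin{equation}\label{prod}
t(AB)=\sum_j\Big(A_+\tilde y_j+\sum_i r_{ij}y_i\Big)\otimes\tilde\chi_j+\sum_i y_i\otimes\Big(B_+^*\chi_i-\sum_j r_{ij}\tilde\chi_j\Big).
\end{equation}
In the same way, a product of three weakly nonlocal operators can be weakly nonlocal only if the analogous tensor with two middle classes vanishes.

\medskip
{\bf Lemma 2.} {\it Let $J=\Ll+WQD^{-1}W^T$ be Poisson, and let $\rho$ be an arbitrary function of $X$.

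(I) Let $a_X=W^T\psi$ and $Y=\Ll\psi+WQa$. Define an operator $\Lambda$ by
$$
\Lambda v=\Ll'[v]\psi+W'[v]Qa+WQD^{-1}\big(W'[v]^T\psi\big).
$$
Then
\begin{equation}\label{jac}
J'[\rho Y]=\Lambda\rho J+J\rho\Lambda^* .
\end{equation}

(II) If a flow $Y=w(U)U_X$ preserves $J$, then (\ref{jac}) holds with $\ell_Y$ in place of $\Lambda$.

The identities hold for $\psi,a,\rho$ in any differential extension of $\K$. For $J=J_\lambda$ they also hold when $\psi$ and $a$ are series in $\lambda$.}
\medskip

Proof. Let first $\rho=1$, let $\psi(X)$ have compact support, and let $a=D^{-1}W^T\psi$. Then $Y$ is the Hamiltonian flow of $\int\psi\cdot U\,dX$, and $\Lambda$ is its linearization. So (\ref{jac}) is the Jacobi identity. It holds for the operators along any smooth curve $U(X)$, and hence for their symbols.

At a point $X_0$, each coefficient of the symbol identity is a polynomial in the derivatives of $\psi$ and in $a(X_0)$. These values can be prescribed freely, because $U$ and $\psi$ can be changed away from $X_0$ and the $W_k$ are independent. So the identity is an algebraic consequence of $a_X=W^T\psi$. For the pencil it is also polynomial in $\lambda$.

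Now let $\rho>0$ and pass to the variable $\tilde X$ with $d\tilde X=dX/\rho$. Then $\psi$ and $a$ are unchanged, while $D,J,Y,\Lambda,\Lambda^*$ become $\rho D,\rho J,\rho Y,\rho\Lambda,\rho\Lambda^*$ (the adjoint is now taken with respect to $d\tilde X$). The identity just proved, written in the variable $\tilde X$, is (\ref{jac}) multiplied by $\rho$. Since (\ref{jac}) is linear in $\rho$, it holds for all $\rho$.

The same change of variable in $L_YJ=0$ gives (II). \qed

The next lemma is the main step. A scalar operator is {\it rational} if it has the form $P^{-1}P_1$ with differential operators $P,P_1$.

\medskip
{\bf Lemma 3.} {\it Let $\omega$ be a scalar rational operator over $\K_M$. Suppose there are operators $s_\nu,t_\nu$ over $\hat\K$ such that, for differential indeterminates $v^\nu$ and $\rho$,
\begin{equation}\label{hyp}
\omega'[v]=\sum_\nu(s_\nu v^\nu+v^\nu t_\nu),\qquad \omega'[\rho U_X]=\rho D\omega-\omega D\rho .
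\end{equation}
Then, for $z$ outside a proper analytic subset, $\omega\equiv\sum\phi_\alpha D^{-1}\chi_\alpha$ with $\phi_\alpha\in\Oo$ and $\chi_\alpha\in\K$.}
\medskip

Proof. Put $U_{(n)}=D^nU$, and let $\partial_{\nu,n}=\partial/\partial U^\nu_{(n)}$ act on coefficients. Put $T^{[n]}=\frac1{n!}\,\partial^nT/\partial D^n$, so that $T\circ v=\sum_n v_{(n)}T^{[n]}$.

{\it Step 1: a connection.} Let $T$ be a differential operator over $\K_M$ with $T\omega\equiv0$. Vary this relation and collect the coefficient of $v^\nu_{(n)}$:
$$
(\partial_{\nu,n}T)\,\omega+T^{[n]}t_\nu+(Ts_\nu)^{[n]}\equiv0 .
$$
For large $n$ the first two terms vanish. No derivative of a negative power of $D$ is zero, so $Ts_\nu\equiv0$. Therefore
\begin{equation}\label{wd}
(\partial_{\nu,n}T)\,\omega+T^{[n]}t_\nu\equiv0\qquad\text{for all }n\ge0 .
\end{equation}

Let $P$ be the monic differential operator of least order $m$ with $P\omega\equiv0$. We may assume $m>0$. The space $\mathcal M=\K_M[D]\,\omega$, taken modulo differential operators, has the basis $\omega,D\omega,\dots,D^{m-1}\omega$ over $\K_M$. Putting $T=P$ and $n=m$ in (\ref{wd}) shows that $t_\nu\in\mathcal M$. By (\ref{wd}), the formula
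$$
\nabla_{\nu,n}(T\omega)=(\partial_{\nu,n}T)\,\omega+T^{[n]}t_\nu
$$
then defines operators on $\mathcal M$. They obey the Leibniz rule with respect to $\partial_{\nu,n}$. Moreover
$$
\partial_{\nu,n}(DT)=D\,\partial_{\nu,n}T+\partial_{\nu,n-1}T,\qquad (DT)^{[n]}=DT^{[n]}+T^{[n-1]},
$$
and so $[\nabla_{\nu,n},D]=\nabla_{\nu,n-1}$, where $\nabla_{\nu,-1}=0$.

{\it Step 2: flatness.} For $n\ge m$ the operators $\nabla_{\nu,n}$ annihilate the basis. The remaining connection matrices depend on finitely many variables. Fix $\nu,\mu$ and put $F_{n,p}=[\nabla_{\nu,n},\nabla_{\mu,p}]$. For large $n$ we thus have $F_{n,p}=0$ for all $p$. The relation
$$
[F_{n,p},D]=F_{n-1,p}+F_{n,p-1}
$$
gives $F_{n,p}=0$ for all $n,p$ by descending induction on $n$.

{\it Step 3: the action of $D$.} Put $v=\rho U_X$ in the first equation of (\ref{hyp}) and compare with the second:
$$
\Big(\sum_\nu s_\nu U^\nu_X+\omega D\Big)\rho=\rho\Big(D\omega-\sum_\nu U^\nu_Xt_\nu\Big).
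$$
The two brackets are equal (take $\rho=1$) and commute with every $\rho$, so they are functions. Hence $D\omega\equiv\sum U_X^\nu t_\nu$. The map $D-\sum_{\nu,n}U^\nu_{(n+1)}\nabla_{\nu,n}$ is $\K_M$-linear, commutes with $D$, and annihilates $\omega$. So it is zero on $\mathcal M$.

{\it Step 4.} If $z$ lies outside a proper analytic subset, the connection matrices are regular at some jet over $z$. Near that jet the Frobenius theorem gives an analytic horizontal basis $\mu_\alpha$. Write $\omega=\sum\phi_\alpha\mu_\alpha$. Since $\nabla_{\nu,n}\omega=0$ for $n\ge1$, the $\phi_\alpha$ depend on $U$ only.

By Step 3, $D\mu_\alpha=0$. Hence $D^j\omega=\sum(D^j\phi_\alpha)\mu_\alpha$, and the $\mu_\alpha$ are linear combinations of the $D^j\omega$ over $\K$. Finally, $D\mu_\alpha\equiv0$ means that $\mu_\alpha\equiv D^{-1}\chi_\alpha$ with $\chi_\alpha\in\K$. \qed

For $\psi,Y\in\K^N[[\lambda]]$ we write $J_\lambda\psi\doteq Y$ if there is $a\in\hat\K^d[[\lambda]]$ with
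$$
a_X=W^T\psi,\qquad Q_\lambda a\in\K^d[[\lambda]],\qquad \Ll_\lambda\psi+WQ_\lambda a=Y .
$$
In other words, $J_\lambda\psi$ is local and equals $Y$ for a suitable choice of the constants of integration. For a tail $t$ and a real linear functional $\sigma$ on its right factor, $t\sigma$ denotes the contraction.

\medskip
{\bf Lemma 4.} {\it Let $J_{(0)}$ be invertible.

(I) If the series $T$ and $J_\lambda T$ are weakly nonlocal, then $\psi=t(T)\sigma$ and $Y=t(J_\lambda T)\sigma$ satisfy $J_\lambda\psi\doteq Y$.

(II) Let $J_\lambda\psi\doteq Y$, where $Y=w(U)U_X$ preserves both brackets (for example $Y=0$). Then the coefficients of $\psi$ depend on $U$ only and are closed 1-forms.}
\medskip

Proof. (I) Write $W^T\psi=r_X+\pi$, where $\pi$ has entries in $F$. Reduce $J_\lambda T$ to the words of Lemma 1, as in (\ref{prod}), and contract with $\sigma$. The words of length one give $Q_\lambda\pi=0$. The words of length zero give $Y=\Ll_\lambda\psi+WQ_\lambda(r+c)$ for some $c\in\R^d[[\lambda]]$. Take $a=r+c+I\pi$, where $I$ is a real linear right inverse of $D$ on $\hat\K$. Then $Q_\lambda I\pi=IQ_\lambda\pi=0$, as required.

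(II) Linearize the local identities $\Ll_\lambda\psi+W(Q_\lambda a)=Y$ and $(Q_\lambda a)_X=Q_\lambda W^T\psi$. This gives $\ell_Y=\Lambda+J_\lambda\ell_\psi$. Subtracting the two identities of Lemma 2, we obtain
$$
J_\lambda(\ell_\psi\,\rho-\rho\,\ell_\psi^*)J_\lambda=0 .
$$
So $\ell_\psi$ is self-adjoint and commutes with every $\rho$. It is therefore a symmetric matrix of functions, which is the claim. \qed

Proof of Theorem 1. Consider the differential operator
$$
\begin{pmatrix}\Ll_{(0)}&WQ_{(0)}\\-W^T&D\end{pmatrix}.
$$
Its Schur complement is $J_{(0)}$, so it is invertible as a pseudo-differential operator. Row reduction over $\K[D]$ makes it triangular with non-zero diagonal entries. Hence it is surjective on $\hat\K^{N+d}$. Solving order by order in $\lambda$, we find for each coordinate vector $e_\nu$ series $\psi,a$ over $\hat\K$ with
$$
a_X=W^T\psi,\qquad \Ll_\lambda\psi+WQ_\lambda a=e_\nu .
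$$
Let $\Lambda_\nu$ be the corresponding operator of Lemma 2, and put $S_\nu=-\Omega_\lambda\Lambda_\nu$. We have $\Omega_\lambda'[v]=-\Omega_\lambda J_\lambda'[v]\,\Omega_\lambda$. So (\ref{jac}) with $\rho=v^\nu$ gives
$$
\Omega_\lambda'[v]=\sum_\nu(S_\nu v^\nu-v^\nu S_\nu^*).
$$
Lemma 2 (II) with $Y=U_X$ gives $\Omega_\lambda'[\rho U_X]=\rho D\Omega_\lambda-\Omega_\lambda D\rho$.

Rational operators form a skew field, so every entry of every $\Omega_{(-n)}$ is rational. By the last two formulas it satisfies (\ref{hyp}). By Lemma 3, near a generic point all $\Omega_{(-n)}$ are weakly nonlocal, with tails in $\Oo^N\otimes\K^N$. The tails are symmetric, so they lie in $\Oo^N\otimes\Oo^N$.

Now apply Lemma 4 to $T=\Omega_\lambda$. For every $\sigma$ the series $\psi=t(\Omega_\lambda)\sigma$ satisfies $J_\lambda\psi\doteq0$, so its coefficients are closed 1-forms. As $\sigma$ varies, they span the covectors in each tail. This gives (\ref{main}). \qed

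We call the series $h(\lambda)$ with $dh=t(\Omega_\lambda)\sigma$ the {\it Casimir series} of the pencil. For the closedness of the tail covectors of a symplectic form already known to be weakly nonlocal, see \cite{MN,M2}.

\medskip
{\bf Remark.} Since
\begin{equation}\label{rel}
R^{n+i}=J_{(i)}\Omega_{(-n)},\qquad J_{(n+i+j)}=J_{(i)}\Omega_{(-n)}J_{(j)},\qquad i,j=0,1,
\end{equation}
every $J_{(n)}$ can be written with at most three factors $D^{-1}$ in each term, however large $n$ is. Section 3 shows that three may be needed.

\medskip
{\bf Remark.} Some points must be excluded in Theorem 1. Take $N=1$,
$$
J_{(0)}=U_XD^{-1}UU_X+UU_XD^{-1}U_X,\qquad J_{(1)}=D,
$$
so that $g_{(0)}=0$. With $\partial=U_X^{-1}D$ we have $J_{(0)}=2U_X\partial^{-1}U^{1/2}\partial\, U^{1/2}\partial^{-1}$. Hence $\Omega_{(0)}\equiv-\frac18U^{-3/2}D^{-1}U^{-3/2}$, which is singular at $U=0$.

\section{The tail flows and the higher Hamiltonian structures.}

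It is known that the tail flows of a weakly nonlocal bracket preserve that bracket (see \cite{MN,M2}). We need to know when they preserve the other bracket of the pair.

\medskip
{\bf Lemma 5.} {\it If (\ref{K}) holds, every flow in $\W$ preserves both $J_{(0)}$ and $J_{(1)}$.}
\medskip

Proof. Identify $\W$ with $\R^d$. Take $\psi=0$, $\rho=1$ and a constant $a=c$ in (\ref{jac}). This gives $L_{Q_\lambda c}J_\lambda=0$, that is,
$$
L_{Q_{(0)}c}J_{(0)}=0,\qquad L_{Q_{(1)}c}J_{(1)}=0,\qquad L_{Q_{(0)}c}J_{(1)}=-L_{Q_{(1)}c}J_{(0)} .
$$
Denote the two sides of the last equation by $\Pi(c)$. By the first two equations, the linear map $\Pi$ vanishes on the subspaces
$$
\{c:\ Q_{(0)}c\in{\rm im}\,Q_{(1)}\}\qquad\text{and}\qquad\{c:\ Q_{(1)}c\in{\rm im}\,Q_{(0)}\}.
$$
Their annihilators are $Q_{(0)}(\ker Q_{(1)})$ and $Q_{(1)}(\ker Q_{(0)})$.

A vector in both annihilators has the form $Q_{(1)}k_0=-Q_{(0)}k_1$, with $Q_{(0)}k_0=Q_{(1)}k_1=0$. Then $Q_\lambda(k_0+\lambda k_1)\equiv0$, so the vector is zero by (\ref{K}). Hence the two subspaces span $\R^d$, and $\Pi=0$. It remains to note that $\W={\rm im}\,Q_{(0)}+{\rm im}\,Q_{(1)}$. \qed

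{\bf Theorem 2.} {\it Let $J_{(0)}$ be invertible. Suppose that (\ref{K}) holds or, more generally, that every flow in $\W$ preserves both brackets. Then near a generic point:

(I) For every $Y\in\W+\R U_X$ there is a series $h^Y(\lambda)\in\Oo[[\lambda]]$ with $J_\lambda\,dh^Y\doteq Y$.

(II) The coefficients of the series $h^Y$ and of the Casimir series are conserved by all flows in $\W$. With respect to both brackets they generate local flows of Hydrodynamic Type and commute with each other.

(III) All $R^n$ and $J_{(n)}$ are weakly nonlocal, and the tail flows of $J_{(n)}$ are of Hydrodynamic Type.}
\medskip

Proof. Give $U_{(n)}$ the degree $n$. Homogeneous elements of different degrees are linearly independent. Let $Z=wU_X\in\W+\R U_X$. The Lie derivative $L_Z$ raises the degree by one and acts on tails by the Leibniz rule.

Write $t(J_{(i)})=\sum\pm V_k\otimes V_k$ with independent flows $V_k$. The part of bidegree $(2,1)$ of $t(L_ZJ_{(i)})=0$ gives $[Z,V_k]=0$. So all flows in $\W+\R U_X$ commute.

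Next, $L_Z\Omega_\lambda=\Omega'_\lambda[Z]+\ell_Z^*\Omega_\lambda+\Omega_\lambda\ell_Z=0$. Write (\ref{main}) with independent $dh_\alpha$ and an invertible matrix $c^{\alpha\beta}$. The part of bidegree $(1,0)$ of the tail gives $L_Z\,dh_\alpha=0$. For a closed 1-form $dh$, the covector $L_Z\,dh$ is the variational derivative of $Z\cdot dh$. So $w^Tdh_\alpha$ is closed, and $Z$ conserves every $h_\alpha$.

(I) Write $Y\cdot dh_\beta=(r_\beta)_X$ with $r_\beta\in\Oo$ and $r_\beta(z)=0$. By (\ref{crit}) and (\ref{prod}) the series $T=\Omega_\lambda YD^{-1}$ is weakly nonlocal. The tail of its coefficient at $(-\lambda)^n$ is
$$
\psi_n\otimes1-\sum c^{\alpha\beta}dh_\alpha\otimes r_\beta,\qquad \psi_n=(\Omega_{(-n)})_+Y+\sum c^{\alpha\beta}r_\beta\,dh_\alpha .
$$
We have $J_\lambda T=YD^{-1}$. Choose $\sigma$ to extend evaluation at $z$ from $\Oo$ to $\K$. By Lemma 4, $\psi=\sum(-\lambda)^n\psi_n$ satisfies $J_\lambda\psi\doteq Y$, and each $\psi_n$ is a closed 1-form depending on $U$ only. It is regular at $z$, because it is regular at some jet over $z$. So $\psi=dh^Y$.

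(II) We have $\ell_Z\circ Y=\ell_Z(Y)+(wY)D$ and $[Z,Y]=0$. Together with $L_Z\Omega_\lambda=0$ this gives
$$
T'[Z]+\ell_Z^*T=-\Omega_\lambda\circ(wY).
$$
In the tail of the right side all left factors have degree zero. In the tail of the left side, the only term whose left factor has degree one is $L_Z\psi\otimes1$. So $L_Z\psi=0$, and $Z$ conserves the coefficients of $h^Y$. The coefficients of the Casimir series are combinations of the $h_\alpha$, so they are conserved as well.

Thus for each of these coefficients $h$, the expression $J_{(i)}dh$ is a flow of Hydrodynamic Type, defined modulo $\W$. The brackets $\{h,\tilde h\}_i=[dh\cdot J_{(i)}d\tilde h]$ are well defined and skew-symmetric. Each of our series $\sum\lambda^nh_n$ satisfies
$$
J_{(0)}dh_0\in\W+\R U_X,\qquad J_{(0)}dh_{n+1}+J_{(1)}dh_n\in\W .
$$
Magri's argument \cite{Ma} now applies:
$$
\{h_m,\tilde h_n\}_0=-\{h_m,\tilde h_{n-1}\}_1=\{h_{m+1},\tilde h_{n-1}\}_0=\dots=\{h_{m+n},\tilde h_0\}_0=0 ,
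$$
and $\{h_m,\tilde h_n\}_1=-\{h_m,\tilde h_{n+1}\}_0=0$.

(III) The flows in $\W$ conserve the $h_\alpha$. So $R^{n+1}=J_{(1)}\Omega_{(-n)}$ and $\Omega_{(-n)}J_{(1)}$ are weakly nonlocal by (\ref{crit}). By (\ref{prod}), the left factors in the tail of $\Omega_{(-n)}J_{(1)}$ are combinations of the $dh_\alpha$ and of the covectors $\psi_n$ for $Y=W_1,\dots,W_d$. By (II) these are differentials of conserved densities.

Applying (\ref{crit}) once more shows that $J_{(n+2)}=J_{(1)}\cdot\Omega_{(-n)}J_{(1)}$ is weakly nonlocal. By (\ref{prod}) its tail is spanned by flows $J_{(1)}dh$ and $W_k$. \qed

{\bf Remark.} The series $h^Y$ take the place of the momentum ($Y=U_X$) and of the Hamiltonians of the tail flows ($Y\in\W$) in \cite{M}. Condition (\ref{K}) is empty for local brackets, so Theorem 2 applies to every pair of local brackets with invertible $J_{(0)}$, whatever the ranks of the metrics. If $J_{(1)}$ is invertible too, we can exchange the two brackets. Theorems 1 and 2 then cover all $n\in\mathbb Z$.

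\section{The pencils with non-degenerate first metric.}

Let now $\det g_{(0)}(z)\ne0$, with no other condition on $z$. For small $\lambda$ let $\langle\ ,\ \rangle_\lambda$ and $\nabla^\lambda$ be the scalar product of vectors and the Levi-Civita connection defined by $g_\lambda$. For affinors $w,\tilde w$ put
$$
K_\lambda(w,\tilde w)(\xi,\eta)=\langle w\xi,\tilde w\eta\rangle_\lambda-\langle w\eta,\tilde w\xi\rangle_\lambda .
$$

{\bf Theorem 3.} {\it Let $\det g_{(0)}(z)\neq0$, and let $Q_\lambda$ be arbitrary. Then near $z$:

(I) Every $\Omega_{(-n)}$ has the form (\ref{main}), with zero differential part.

(II) The operators $R^n$ and $J_{(n)}$, $n\ge0$, are all weakly nonlocal if and only if, for all $k,l$ and all small $\lambda$,
\begin{equation}\label{CR}
d_{\nabla^\lambda}w_k=0,\qquad K_\lambda(w_k,w_l)=0 .
\end{equation}}

After multiplication by $\det g_\lambda$ these equations are polynomial in $\lambda$ of degree at most $N$. So it is enough to check them for $N+1$ values of $\lambda$.

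\medskip
Proof. (I) A symmetric matrix over the ring of convergent power series in $\lambda$ can be diagonalized by congruence. Hence
$$
J_\lambda=\Ll_\lambda+VqD^{-1}V^T,\qquad q={\rm diag}\,(q_i(\lambda)),\quad q_i\not\equiv0,
$$
where the columns $V_i=v_i(\lambda)U_X\in\W$ are analytic in $\lambda$ and independent at $\lambda=0$. For small $\lambda\ne0$ the system (\ref{GW}) is completely integrable by Ferapontov's theorem. Its coefficients are regular at $\lambda=0$, so it is completely integrable there too.

Let $\Phi(U,\lambda)$ be its fundamental matrix with $\Phi(z,\lambda)=1$, and let $\Psi$ consist of the first $N$ rows of $\Phi$. Since $\nabla\psi$ is symmetric, the columns of $\Psi$ are differentials $dZ^I$. They are independent over $\R((\lambda))$: if $\psi=0$ in (\ref{GW}), then the $a_i$ are constants with $\sum q_ia_iv_i=0$.

The system preserves the quadratic form $G=g_\lambda\oplus q$, so $\Phi^TG\Phi=G(z)$. Put $C=G(z)^{-1}$, a matrix of Laurent series in $\lambda$. The two operators
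$$
\begin{pmatrix}\Ll_\lambda&Vq\\-qV^T&qD\end{pmatrix}\qquad\text{and}\qquad G\,\Phi D\Phi^{-1}
$$
have order one, have leading coefficient $G$, and annihilate $\Phi$. So they are equal, and their inverse is $\Phi CD^{-1}\Phi^T$. The upper left block of the inverse is $J_\lambda^{-1}$. Thus
\begin{equation}\label{om}
\Omega_\lambda=\sum C_{IJ}\,dZ^ID^{-1}(dZ^J)^T,\qquad \sum C_{IJ}\,dZ^I\otimes dZ^J=\langle\ ,\ \rangle_\lambda .
\end{equation}
For fixed $\lambda\neq0$ this is the formula of \cite{MN}. Expanding it in $\lambda$ proves (I).

(II) For a solution $(\psi,a)$ of (\ref{GW}) and any affinor $w$,
\begin{equation}\label{dth}
d(w^T\psi)=\psi(d_{\nabla^\lambda}w)-\sum_i q_ia_iK_\lambda(v_i,w).
\end{equation}
By (\ref{rel}), all $R^n$ are weakly nonlocal if and only if both series $J_{(i)}\Omega_\lambda$ are. By (\ref{crit}) and the independence of the $dZ^I$, this means $Q_{(i)}[W^TdZ^I]=0$ for $i=0,1$ and all $I$. The $Q_{(i)}$ have no common kernel, so it means that all the forms $w_k^TdZ^I$ are closed. The values of $(\psi,a)$ at a point are arbitrary. By (\ref{dth}) the condition is therefore equivalent to
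\begin{equation}\label{first}
d_{\nabla^\lambda}w_k=0,\qquad K_\lambda(v_i,w_k)=0\qquad\text{for all }i,k.
\end{equation}

Assume (\ref{first}) and write $w_k^TdZ^I=df_k^I$. Then $\Omega_\lambda J_{(j)}$ is weakly nonlocal. By (\ref{prod}) its tail is
$$
\sum\Big(C_{IJ}f_l^J\,dZ^I\Big)\otimes Q^{lm}_{(j)}W_m
$$
plus terms with left factors $dZ^I$. By (\ref{crit}), the series $J_{(i)}\Omega_\lambda J_{(j)}$ is weakly nonlocal if and only if $Q_{(i)}[H]Q_{(j)}=0$, where
$$
H_{kl}=\sum C_{IJ}f_l^J(f_k^I)_X .
$$
This holds for all $i,j$ if and only if all the 1-forms $\sum C_{IJ}f^J_l\,df^I_k$ are closed. By (\ref{om}) their differentials are $K_\lambda(w_l,w_k)$. By (\ref{rel}) this proves the necessity of (\ref{CR}). It also proves the sufficiency, since (\ref{CR}) implies (\ref{first}). \qed

{\bf Remark.} Part (I) and the sufficiency in (II) do not use analyticity in $U$. Also, the proof of Lemma 5 applies to any condition that is bilinear in a flow and a bracket. Ferapontov's conditions of self-adjointness and commutativity are of this kind, and so is the Codazzi equation in the form $g^{\nu\tau}\nabla_\tau w^\mu_\eta=g^{\mu\tau}\nabla_\tau w^\nu_\eta$. Under (\ref{K}) they therefore hold for all $w_k$ and all small $\lambda$, and they imply (\ref{CR}). So for $\det g_{(0)}\ne0$ the statements on weak nonlocality in Theorems 1 and 2 hold under their hypotheses on $Q_\lambda$ for smooth coefficients, near every point.

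\medskip
We show next that (\ref{K}) cannot be weakened. The two-component pair in the proof is Maltsev's example \cite{M}. It is stated there, without proof, that its higher Poisson structures are not weakly nonlocal.

\medskip
{\bf Theorem 4.} {\it Let $Q_\lambda$ be any pencil of real symmetric matrices with $\ker Q_{(0)}\cap\ker Q_{(1)}=0$ that violates (\ref{K}). Then there is a compatible pair (\ref{pair}) with this tail form and with $\det g_{(0)}\ne0$, for which neither $R$ nor $J_{(2)}$ is weakly nonlocal.}
\medskip

Proof. Every real symmetric pencil is congruent to the direct sum of a non-degenerate pencil and of singular Kronecker blocks, one of size $2\varepsilon+1$ for each minimal index $\varepsilon$ \cite{T}. Here the smallest minimal index is $1$. So $Q_\lambda$ is congruent to $Q^0_\lambda\oplus\tilde Q_\lambda$, where
$$
Q^0_\lambda=\begin{pmatrix}0&1&0\\1&0&\lambda\\0&\lambda&0\end{pmatrix}.
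$$
The summand $\tilde Q_\lambda$ is realized by the one-component pencil
$$
D+\sum_{k,l}\tilde Q^{kl}_\lambda\,u^ku_XD^{-1}u^lu_X
$$
with powers $u^k$ of a scalar field $u$. For $N=1$ Ferapontov's conditions are empty, so this pencil is Poisson. Taking a direct sum, we see that it is enough to treat $Q^0_\lambda$.

On the half-plane $U^1>0$ put $b=0$ and
$$
g_\lambda=\begin{pmatrix}1&\lambda\\\lambda&-1\end{pmatrix},\quad
w_1=\begin{pmatrix}U^1&U^2\\-U^2&-U^1\end{pmatrix},\quad w_2=1,\quad
w_3=\begin{pmatrix}0&0\\2U^1&0\end{pmatrix}.
$$
The affinor $w_1+\lambda w_3$ is self-adjoint and traceless and satisfies the Codazzi equation. So $J_\lambda$ is Poisson. On the coordinate vectors we find
$$
d_{\nabla^0}w_3=0,\qquad K_0(w_1,w_3)=-2(U^1)^2,\qquad K_0(w_2,w_3)=2U^1 .
$$

Write $\Omega_{(0)}$ in the form (\ref{om}) for the single bracket $J_{(0)}$, with $v_{1,2}=w_1\pm w_2$ and $q_{1,2}=\pm\frac12$. Put $\theta^I=w_3^TdZ^I$. By (\ref{dth}), at the point $z$ and on the coordinate vectors,
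$$
\sum C_{IJ}\,d\theta^I\,d\theta^J=\sum_i q_iK_0(v_i,w_3)^2=2K_0(w_1,w_3)K_0(w_2,w_3)=-8(U^1)^3\ne0 .
$$
In particular some $\theta^I$ is not closed, so $R$ is not weakly nonlocal by (\ref{crit}).

The number $d\theta(z)$ depends linearly on the class $[\theta\cdot U_X]$. Hence
$$
\sum C_{IJ}\,[\theta^I\cdot U_X]\otimes[\theta^J\cdot U_X]\neq0 .
$$
This is the component at $W_2\otimes\cdots\otimes W_2$ of the part of $J_{(2)}=J_{(1)}\Omega_{(0)}J_{(1)}$ with three factors $D^{-1}$. By Lemma 1 that part cannot be removed. \qed

By Theorem 3 (I), all $\Omega_{(-n)}$ are nevertheless weakly nonlocal in this example.

\medskip
{\bf Remark.} The criterion (\ref{CR}) does not require the $w_k$ to be self-adjoint, and it is strictly weaker than the hypothesis of Theorem 2. Take coordinates $(x^1,x^2,y^1,y^2)$, the covariant metric $2dx^1dy^1+2(1+\lambda)^{-1}dx^2dy^2$, $b=0$, the tail form $Q^0_\lambda$, and
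$$
w_1=\partial_{y^1}\otimes dx^2+\partial_{y^2}\otimes dx^1,\qquad w_2=\partial_{y^1}\otimes dx^1,\qquad w_3=\partial_{y^2}\otimes dx^1 .
$$
The affinors $w_2$ and $w_1+\lambda w_3$ are constant and self-adjoint, and their products vanish. Their contribution to the Gauss equation vanishes too, so the pencil is Poisson. All $w_k$ take values in one isotropic plane, so (\ref{CR}) holds and all the higher operators are weakly nonlocal. But $w_3$ is not self-adjoint, so its flow does not preserve $J_{(0)}$.

\medskip
Theorem 3 (II) concerns the operators $R^n$ and $J_{(n)}$ together, and we claim no criterion for the $J_{(n)}$ alone. When $g_{(0)}$ is degenerate and (\ref{K}) fails, Theorem 1 still applies, but we have no tensorial form of the criterion.

\begin{thebibliography}{99}

\bibitem{C} S. Carpentier, A sufficient condition for a rational differential operator to generate an integrable system, arXiv:1605.03472.

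\bibitem{DDMS} M. Deneufch\^atel, G. H. E. Duchamp, V. Hoang Ngoc Minh, A. I. Solomon, Independence of hyperlogarithms over function fields via algebraic combinatorics, Lecture Notes in Comput. Sci. 6742 (2011), 127--139.

\bibitem{DSK} A. De Sole, V. G. Kac, Non-local Poisson structures and applications to the theory of integrable systems, Japan. J. Math. 8 (2013), 233--347.

\bibitem{DN} B. A. Dubrovin, S. P. Novikov, Hamiltonian formalism of one-dimensional systems of hydrodynamic type and the Bogolyubov--Whitham averaging method, Soviet Math. Dokl. 27 (1983), 665--669.

\bibitem{EOR} B. Enriquez, A. Orlov, V. Rubtsov, Higher Hamiltonian structures (the $sl_2$ case), JETP Lett. 58 (1993), 658--664.

\bibitem{F} E. V. Ferapontov, Differential geometry of nonlocal Hamiltonian operators of hydrodynamic type, Funct. Anal. Appl. 25 (1991), 195--204.

\bibitem{GLR} J. Gibbons, P. Lorenzoni, A. Raimondo, Purely nonlocal Hamiltonian formalism for systems of hydrodynamic type, arXiv:0812.3317.

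\bibitem{G} N. I. Grinberg, On Poisson brackets of hydrodynamic type with a degenerate metric, Russian Math. Surveys 40:4 (1985), 231--232.

\bibitem{Ma} F. Magri, A simple model of the integrable Hamiltonian equation, J. Math. Phys. 19 (1978), 1156--1162.

\bibitem{M} A. Ya. Maltsev, On the compatible weakly nonlocal Poisson brackets of hydrodynamic type, Int. J. Math. Math. Sci. 32 (2002), 587--614; arXiv:nlin/0111015.

\bibitem{M2} A. Ya. Maltsev, Weakly-nonlocal symplectic structures, Whitham method, and weakly-nonlocal symplectic structures of hydrodynamic type, arXiv:nlin/0405060.

\bibitem{MN} A. Ya. Maltsev, S. P. Novikov, On the local systems Hamiltonian in the weakly non-local Poisson brackets, Physica D 156 (2001), 53--80.

\bibitem{Mo} O. I. Mokhov, Lax pairs for the equations describing compatible nonlocal Poisson brackets of hydrodynamic type, and integrable reductions of the Lam\'e equations, arXiv:math/0202036.

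\bibitem{MF} O. I. Mokhov, E. V. Ferapontov, Nonlocal Hamiltonian operators of hydrodynamic type associated with constant curvature metrics, Russian Math. Surveys 45:3 (1990), 218--219.

\bibitem{Sa} A. Savoldi, On deformations of one-dimensional Poisson structures of hydrodynamic type with degenerate metric, arXiv:1410.3361.

\bibitem{S} A. Sergyeyev, Why nonlocal recursion operators produce local symmetries: new results and applications, J. Phys. A 38 (2005), 3397--3407.

\bibitem{T} R. C. Thompson, Pencils of complex and real symmetric and skew matrices, Linear Algebra Appl. 147 (1991), 323--371.

\end{thebibliography}
\end{document}
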